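\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Oldtheorem}{Theorem}
\renewcommand{\theOldtheorem}{\Alph{Oldtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
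\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\title{On Selmer groups of Rankin--Selberg deformations of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg's conjectures predict that the Selmer group of the Rankin--Selberg product of a Hida family with its dual is cotorsion. We prove this for ordinary families of $n$-dimensional Galois representations over totally real and CM fields, for every $n$. The family is required to have one member that is polarizable, potentially automorphic and irreducible over the cyclotomic tower. We treat the local conditions for which the Hodge--Tate weights of the two factors occur in pairs; these include the interlacing ones. The proof uses no Euler system and no hypothesis on the residual representation. We also show that central Bloch--Kato Selmer groups of even symmetric powers of an ordinary elliptic curve vanish for almost all twists in certain $p$-adic families of Hecke characters.
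\end{abstract}

\maketitle
\tableofcontents

\section*{Motivation: Results in ranks one and two}

This paper proves a conjecture of Greenberg for a class of Galois deformations of unbounded dimension. In \cite{Gr89} and \cite{Gr94}, Greenberg attaches a Selmer group to a $p$-adic family of motives satisfying the Panchishkin condition. He predicts that it is cotorsion when the family includes the cyclotomic twists of a critical motive. Until this is known, the algebraic side of the main conjecture does not define a divisor. We consider the product of a family of rank $n$ with its dual, the two factors varying independently. We begin with what is known for $n\leq 2$. Throughout, $p$ is an odd prime.

For $n=1$, the families are families of Hecke characters. Let $L$ be a CM field with complex conjugation $c$, in which all the $p$-adic places of the maximal totally real subfield $L^+$ split. A \emph{$p$-adic CM type} is a set $\Sigma$ containing exactly one place from each pair $\{w,cw\}$ above $p$. Let $\tilde L$ be the compositum of the $\Z_p$-extensions of $L$, and put $\tilde\Gamma=\Gal(\tilde L/L)$.

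\begin{Oldtheorem}[Hida--Tilouine \cite{HT}]\label{oldA}
The Galois group of the maximal abelian pro-$p$ extension of $\tilde L$ unramified outside $\Sigma$ is a torsion $\Z_p[[\tilde\Gamma]]$-module.
\end{Oldtheorem}

For $n=2$ and the base field $\Q$, Kings, Loeffler and Zerbes \cite{KLZ} bound the Selmer group of a product of two Hida families with large image, using the Euler system of Beilinson--Flach elements. For the product of a family with its own dual there is a second route.

\begin{Oldtheorem}[Palvannan \cite{Pal}]\label{oldB}
Let $p\geq5$. Consider a residually irreducible, $p$-distinguished Hida family over $\Q$. If its two-variable adjoint Selmer group is cotorsion, then so is the three-variable Selmer group of its product with its dual.
\end{Oldtheorem}

Theorem \ref{oldB} is obtained by restricting to the diagonal, where the representation decomposes. It accompanies Dasgupta's factorization of $p$-adic $L$-functions \cite{Das}, as Greenberg's work \cite{Gr82} on imaginary quadratic fields accompanies Gross's factorization \cite{Gro}.

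In higher rank, Liu, Tian, Xiao, Zhang and Zhu \cite{LTXZZ} bound Selmer groups of conjugate self-dual motives on $\GL_n\times\GL_{n+1}$. Adjoint Selmer groups over the cyclotomic tower are studied by Hida \cite{Hid00} and, for symmetric powers, by Zhang \cite{Zha}. We have not found in the literature a cotorsion theorem for $\GL_n\times\GL_n$ with $n\geq3$.

\section*{Main results}

Let $L$ be a totally real or CM field, and let $c$ be its complex conjugation, which is trivial in the first case. Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension of $L$. Let $\rho$ be a continuous representation of $G_L$ on an $n$-dimensional vector space $V$ over a finite extension $E$ of $\Q_p$, with ring of integers $\cO$. We use two hypotheses. Our conventions are collected at the end of the introduction.

\begin{description}
\item[ORD] For each $w\mid p$ there is a $G_w$-stable full flag $0=V_{w,0}\subset\dots\subset V_{w,n}=V$. Its graded characters $\delta_{w,1},\dots,\delta_{w,n}$ are de Rham, and their Hodge--Tate weights are strictly decreasing at every embedding $L_w\to\Qpbar$.
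\item[AUT] There is a CM field $K\supset L$ such that $\rho|_{G_K}$ is attached to a regular algebraic, cuspidal, polarizable automorphic representation of $\GL_n(\mathbb{A}_K)$, and the restriction of $\rho$ to $G_{K(\mu_{p^\infty})}$ is absolutely irreducible.
\end{description}

Let $R$ be a complete Noetherian local domain of characteristic zero whose residue field is finite of characteristic $p$. An \emph{ordinary family} over $R$ consists of:
\begin{itemize}
\item a finitely generated torsion-free $R$-module $T$ of rank $n$, with a continuous action of $G_L$ whose traces lie in $R$;
\item for each $w\mid p$, a $G_w$-stable full flag in $T\otimes\Frac(R)$ whose graded characters take values in $R^\times$.
\end{itemize}
We write $T_{w,i}$ for the intersection of $T$ with the $i$-dimensional member of the flag. The family \emph{passes through $\rho$} at a point $y:R\to\Qpbar$ if $y$ carries its trace to $\tr\rho$ and its graded characters to the $\delta_{w,i}$, in that order.

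The local conditions are indexed by subsets of
\[
I=\{(w,i): w\mid p,\ 1\leq i\leq n\},
\]
on which we let $c$ act by $c(w,i)=(cw,n+1-i)$. We call $\Phi\subset I$ a \emph{type} if $I$ is the disjoint union of $\Phi$ and $c\Phi$. Types exist if $n$ is even, or if $cw\neq w$ for all $w\mid p$. For any $\Phi\subset I$, put $m(w,i)=i$ if $(w,i)\in\Phi$, and $m(w,i)=i-1$ otherwise. Given two ordinary families $T_1$ and $T_2$ over $R$, let
\begin{equation}\label{datum}
H=\Hom_R(T_1,T_2),\qquad
H_w^+=\{h\in H: h(T_{1,w,i})\subset T_{2,w,m(w,i)}\text{ for all } i\}.
\end{equation}
Let $H^\cyc$ be the cyclotomic deformation of $H$, and let $X(L,H^\cyc)$ be the Pontryagin dual of its Selmer group. These are defined in Section \ref{review}.

\begin{Theorem}\label{main}
Suppose that $\rho$ satisfies \textup{ORD} and \textup{AUT}, and let $\Phi$ be a type. If $T_1$ and $T_2$ pass through $\rho$ at the same point of $R$, then $X(L,H^\cyc)$ is a torsion $R[[\Gamma]]$-module.
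\end{Theorem}

The principal examples are the following.

\medskip
\textbf{(A) Unitary groups.} Let $L$ be a CM field in which the $p$-adic places of $L^+$ split. Take a Hida family on a definite unitary group in $n$ variables \cite{Ger}, with coefficient ring $R_0$. Suppose that one classical member $x$ is absolutely irreducible over $L(\mu_{p^\infty})$. Let $R$ be an irreducible component of $R_0\widehat\otimes R_0$ through $(x,x)$, and let $T_1,T_2$ be the two pullbacks of the family, modulo torsion.

Consider two classical members with Hodge--Tate weights $a_1>\dots>a_n$ and $b_1>\dots>b_n$ at an embedding of $L_w$. Then $H_w^+$ specializes to the part of positive weight exactly when
\[
b_j>a_i\iff j\leq m(w,i).
\]
This holds, for instance, when the pairs $\{a_i,b_i\}$ are well separated from each other and $\Phi$ records the indices with $b_i>a_i$. So each type gives a Panchishkin condition. The types $\Sigma\times\{1,\dots,n\}$ give the interlacing patterns $b_1>a_1>b_2>a_2>\cdots$ above $\Sigma$.

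\medskip
\textbf{(B) Hilbert modular forms.} Take a nearly ordinary Hida family over a totally real field \cite{Hid89}, having a non-CM classical member with all weights at least $2$. Form $T_1,T_2$ as in (A). The type $\{(w,1):w\mid p\}$ gives the usual condition $H_w^+=\Hom_R(T_1,T_{2,w,1})$. By Lemma \ref{examples}, Theorem \ref{main} applies over every totally real or CM extension $L$ of the base field.

\medskip
Theorem \ref{main} is deduced from an exact computation at the point where the two families meet. Let $T_\rho$ be a stable $\cO$-lattice in $V$. Write $\End(T_\rho)_\Phi$ for (\ref{datum}) with $T_1=T_2=T_\rho$.

\begin{Theorem}\label{diagonal}
Suppose that $\rho$ satisfies \textup{ORD}, and satisfies \textup{AUT} with $K=L$. For every subset $\Phi$ of $I$,
\[
\operatorname{rank}_{\cO[[\Gamma]]}X\bigl(L,\End(T_\rho)_\Phi^{\cyc}\bigr)
=\frac12\sum_{(w,i)\in\Phi\cap c\Phi}[L_w:\Q_p].
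\]
\end{Theorem}

\section*{Relation to the Bloch--Kato conjecture}

For a point $z$ of $R[[\Gamma]]$, let $V_z$ and $V_{z,w}^-$ be the specializations at $z$ of $H^\cyc$ and $(H/H_w^+)^\cyc$.

\begin{Theorem}\label{BK}
Under the hypotheses of Theorem \ref{main}, there is a non-zero $f\in R[[\Gamma]]$ with the following property. If $z(f)\neq0$, if $V_z$ is de Rham, and if no $V_{z,w}^-$ has a positive Hodge--Tate weight, then $H^1_f(L,V_z)=0$.
\end{Theorem}

Suppose that $V_z$ comes from two cuspidal members of the same motivic weight and a character of $\Gamma$ of finite order. The associated $L$-value then lies on the edge of the critical strip, so it does not vanish \cite{Sha}. Bloch and Kato \cite{BK} predict that $H^1_f(L,V_z)=0$. Theorem \ref{BK} confirms this, outside a hypersurface, at such points in the weight ranges described above.

The method also applies to a single representation $\rho$, and there it reaches central points.

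\begin{Theorem}\label{hecke}
Let $L$, $\Sigma$ and $\tilde\Gamma\cong\Z_p^r$ be as in Theorem \ref{oldA}. Let $\psi:\tilde\Gamma\to\Qpbar^\times$ be a de Rham character whose Hodge--Tate weights are $1$ above $\Sigma$ and $0$ above $c\Sigma$. Let $W$ be one of the following:
\begin{enumerate}
\item $\End(V)$, where $\rho$ satisfies \textup{ORD} and \textup{AUT};
\item $(\Sym^{2j}V_pA)(-j)$, where $j\geq0$ and $A$ is a non-CM elliptic curve over $L^+$ with good ordinary or multiplicative reduction at each place above $p$.
\end{enumerate}
Then $H^1_f(L,W\otimes\psi\chi)=0$ for all but $O(p^{m(r-1)})$ of the $p^{mr}$ characters $\chi$ of $\tilde\Gamma$ of order dividing $p^m$.
\end{Theorem}

Such a $\psi$ always exists: take an algebraic Hecke character of the required infinity type, and twist it by a character of finite order. The representations $W\otimes\psi\chi$ have motivic weight $-1$.

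\begin{Remark}
Our one deep input is the vanishing of adjoint Bloch--Kato Selmer groups, due to Newton and Thorne \cite{NT} and, in the form used here, to Thorne \cite{Tho}. Passing from finite layers to the cyclotomic tower follows Hida \cite{Hid00}, and changing the parity by duality follows Greenberg \cite{Gr89}. The technique of testing cotorsion on the diagonal, together with this change of parity, appears in \cite{Pal} for $n=2$ and $L=\Q$. There one splits off the scalar matrices. That does not suffice for $n>2$, because the part of Hodge--Tate weight zero has dimension $n$. We use the polarization instead, and show that complex conjugation fixes every Selmer class.
\end{Remark}

\begin{Remark}
We do not prove Greenberg's conjecture for all Rankin--Selberg deformations. We do not treat two families that never meet, nor weight patterns that do not come from a type. The hypersurface $f=0$ may contain the self-dual locus, and we prove no divisibility in a main conjecture.
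\end{Remark}

\subsubsection*{Outline}
Section \ref{review} defines the Selmer groups and recalls the automorphic results that we need. Section \ref{control} contains a general control theorem. Theorem \ref{diagonal} is proved in Section \ref{secdiag}, and the other theorems in Section \ref{secmain}. Two algebraic lemmas are left to the appendix.

\subsubsection*{Terminology}
We fix a finite set $S$ of places of $\Q$, containing $p$ and $\infty$, outside of which all our fields and representations are unramified. We write $G_L=\Gal(\Q_S/L)$, and $G_w$ for the absolute Galois group of $L_w$. The cyclotomic character $\chi_p$ has Hodge--Tate weight $+1$. The Pontryagin dual of $M$ is $M^\vee$. A \emph{point} of $R$ is a continuous homomorphism $z:R\to\Qpbar$. Its kernel is $\p_z$, and $E_z=(R/\p_z)[1/p]$ is a finite extension of $\Q_p$. Coefficient fields are enlarged when needed. For continuous characters $\eta:\Gamma\to\Qpbar^\times$, ``almost all'' means all but finitely many.

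\section{Review of Selmer groups and adjoint representations}\label{review}

\subsection{The general setup}
A \emph{Selmer datum} over $R$ is a finitely generated $R$-module $T$ with a continuous action of $G_L$, together with a $G_w$-stable submodule $T_w^+$ for each $w\mid p$. Put $T_w^-=T/T_w^+$, and define
\[
\Sel(L,T)=\ker\Bigl(H^1(G_L,T\otimes_RR^\vee)\to\prod_{w\mid p}H^1(G_w,T_w^-\otimes_RR^\vee)\Bigr).
\]
Its dual $X(L,T)$ is finitely generated over $R$; see \cite[\S3]{Gr06}. Let $\kappa:G_L\to\Gamma\subset R[[\Gamma]]^\times$ be the tautological character. The \emph{cyclotomic deformation} of $T$ is the datum $T^\cyc=T\otimes_RR[[\Gamma]](\kappa)$ over $R[[\Gamma]]$.

Greenberg's Selmer group has extra conditions away from $p$, and uses the inertia group $I_w$ in place of $G_w$. This does not affect Theorem \ref{main}.

\begin{lemma}
If $X(L,T^\cyc)$ is $R[[\Gamma]]$-torsion, then so is the dual of Greenberg's Selmer group of $T^\cyc$.
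\end{lemma}

\begin{proof}
Conditions away from $p$ only make the group smaller. Let $D_w$ be the discrete module attached to $(T_w^-)^\cyc$. Using $I_w$ enlarges the group by a subgroup of $\prod_wH^1(G_w/I_w,D_w^{I_w})$, which is a quotient of $\prod_wD_w^{I_w}$. Choose $\sigma\in I_w$ with $\kappa(\sigma)\neq1$, and a monic polynomial $P$ over $R$ such that $P(\sigma)$ kills $T_w^-$. Then $D_w^{I_w}$ is killed by the non-zero element $P(\kappa(\sigma)^{-1})$.
\end{proof}

We also use Selmer data $U$ that are vector spaces over a $p$-adic field. For these we put
\[
\cS(L,U)=\ker\Bigl(H^1(G_L,U)\to\prod_{w\mid p}H^1(G_w,U_w^-)\Bigr),
\]
and we write $\cS(L,U;U^+)$ when the subspaces need to be named.

\subsection{The adjoint representation}
Suppose that $\rho$ satisfies AUT. Put $F=K^+$, let $\varepsilon$ be the quadratic character of $K/F$, and let $c$ also denote a complex conjugation in $G_F$. There are a character $\mu$ and a non-degenerate pairing on $V$ such that
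\begin{equation}\label{pairing}
\langle\sigma x,\,c\sigma c\,x'\rangle=\mu(\sigma)\langle x,x'\rangle\qquad(\sigma\in G_K).
\end{equation}
By a theorem of Bella\"iche and Chenevier \cite{BC}, this pairing is symmetric, for every choice of $c$; see \cite[Theorem 2.1.1]{BLGGT}. Let $h^\dagger$ be the adjoint of $h\in\End(V)$. The rule $c\cdot h=-h^\dagger$ extends $\End(V)$ to a representation $\ad$ of $G_F$. The form $\tr(hh')$ on $\ad$ is $G_F$-invariant, and
\begin{equation}\label{odd}
\dim\ad^{c_v}=n(n-1)/2\qquad\text{for every real place $v$ of $F$.}
\end{equation}

\begin{theorem}[Thorne \cite{Tho}]\label{thorne}
If $\rho$ and $K$ are as in \textup{AUT}, then $H^1_f(K^+,\ad)=0$.
\end{theorem}

Let $K'$ be a finite extension of $K$ inside $K(\mu_{p^\infty})$. Then $K'$ is a CM field, and AUT holds with $K'$ in place of $K$. This follows from cyclic base change \cite{AC}; cuspidality is preserved because $\rho|_{G_{K'}}$ is irreducible. The representation $\ad$ for $K'$ is the restriction of the one for $K$.

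\begin{lemma}\label{examples}
Let $\rho_0$ be attached to a non-CM elliptic curve, or to a non-CM regular algebraic Hilbert cusp form, over a totally real subfield of $L$. Then $\Sym^j\rho_0|_{G_L}$ satisfies \textup{AUT} for every $j\geq0$.
\end{lemma}

\begin{proof}
We may enlarge $L$ to a CM field. Each member of the compatible system of $\rho_0$ has an image whose Zariski closure contains $\mathrm{SL}_2$. Its $j$-th symmetric power is therefore absolutely irreducible over any abelian extension of any number field. The resulting compatible system over $L$ is regular, irreducible, polarized and totally odd. By \cite[Theorem 5.4.1]{BLGGT}, such a system becomes automorphic over a finite CM extension.
\end{proof}

\section{A control theorem}\label{control}

\subsection{Specialization at a point}
Let $T$ be a Selmer datum over $R$, and let $z$ be a point. Put $V_z=T\otimes_RE_z$ and $V_{z,w}^-=T_w^-\otimes_RE_z$. We call $z$ \emph{good} if $T$ and all the $T_w^-$ become free over $R_{\p_z}$, and
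\[
H^0(G_L,V_z)=0,\qquad H^0(G_w,V_{z,w}^-)=0\quad\text{for all }w\mid p.
\]

\begin{proposition}\label{fibre}
If $z$ is good, then $X(L,T)\otimes_RE_z$ and $\cS(L,V_z)$ have the same dimension over $E_z$.
\end{proposition}

\begin{proof}
Write $\p=\p_z$ and $H_i(G,N)=H^i(G,N^\vee)^\vee$. The modules $M=\Hom_R(T,R)$ and $M_w=\Hom_R(T_w^-,R)$ are the Pontryagin duals of $T\otimes R^\vee$ and $T_w^-\otimes R^\vee$. Hence
\begin{equation}\label{coker}
X(L,T)=\coker\Bigl(\bigoplus_{w\mid p}H_1(G_w,M_w)\to H_1(G_L,M)\Bigr).
\end{equation}

Let $(G,N,U)$ be $(G_L,M,V_z)$ or $(G_w,M_w,V_{z,w}^-)$. Then $N_\p$ is free, and $N\otimes E_z$ is dual to $U$. Since $H^0(G,U)=0$, Nakayama's lemma gives $H_0(G,N)_\p=0$. It follows that
\begin{equation}\label{H0}
H_0(G,N\otimes_RJ)_\p=0
\end{equation}
for every finitely generated $R$-module $J$ with trivial action.

Choose generators of $\p$, giving an exact sequence $0\to J\to R^a\to\p\to0$. Consider the exact sequences
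\[
N\otimes J\to N^a\to N\otimes\p\to0,\qquad N\otimes\p\to N\to N/\p N\to0.
\]
As $N_\p$ is free, the kernels of the two left-hand maps are killed by an element outside $\p$, and so is their homology. Both sequences therefore give long exact homology sequences after localization at $\p$. By (\ref{H0}), these show that
\[
H_1(G,N)_\p^a\to H_1(G,N)_\p\to H_1(G,N/\p N)_\p\to0
\]
is exact. Thus $H_1(G,N)\otimes E_z=H_1(G,N/\p N)[1/p]$, which is the $\Q_p$-dual of $H^1(G,U)$. These identifications respect the map in (\ref{coker}). So $X(L,T)\otimes E_z$ is dual to $\cS(L,V_z)$.
\end{proof}

\begin{corollary}\label{spread}
Suppose that $z_0$ is good and that $\cS(L,V_{z_0})=0$. Then $X(L,T)$ is killed by some $f\in R$ with $z_0(f)\neq0$. One can choose $f$ so that every point $z$ with $z(f)\neq0$ is good and has $\cS(L,V_z)=0$.
\end{corollary}

\begin{proof}
The finitely generated modules $X(L,T)$, $H_0(G_L,M)$ and $H_0(G_w,M_w)$ vanish at $\p_{z_0}$, by Proposition \ref{fibre} and Nakayama's lemma. Choose $f\notin\p_{z_0}$ that kills all of them and makes $T[1/f]$ and the $T_w^-[1/f]$ free. Then apply Proposition \ref{fibre} at $z$.
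\end{proof}

\subsection{Cyclotomic deformations}
Let $U$ be a Selmer datum over $E$. We call a character $\eta$ of $\Gamma$ \emph{generic} for $U$ if
\[
H^0(G_w,U'\otimes\eta)=H^2(G_w,U'\otimes\eta)=0
\]
for every finite place $w$ above $S$ and every $G_w$-subquotient $U'$ of $U$. Each $G_w$ has open image in $\Gamma$, so local duality shows that almost all $\eta$ are generic. For generic $\eta$, the local Euler characteristic formula gives
\begin{equation}\label{localdim}
\dim H^1(G_w,U'\otimes\eta)=
\begin{cases}
[L_w:\Q_p]\dim U'&\text{if }w\mid p,\\
0&\text{if }w\nmid p.
\end{cases}
\end{equation}

Choose a stable lattice $T\subset U$, with $T_w^+=T\cap U_w^+$. Let $r(L,U)$, or $r(L,U;U^+)$, be the $\cO[[\Gamma]]$-rank of $X(L,T^\cyc)$. Generic characters are good points for $T^\cyc$, and a non-zero element of $\cO[[\Gamma]]$ has finitely many zeros. Proposition \ref{fibre} therefore gives the following.

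\begin{corollary}\label{rank}
We have $r(L,U)\leq\dim\cS(L,U\otimes\eta)$ for every generic $\eta$, with equality for almost all $\eta$.
\end{corollary}

In particular, $r(L,U)$ does not change when $U$ is twisted by a character of $\Gamma$. Restriction to an open subgroup is injective on cohomology with coefficients in characteristic zero. Hence, for a finite extension $L'/L$,
\begin{equation}\label{restrict}
r(L,U)\leq r(L',U).
\end{equation}

Let $U^D=\Hom(U,E(1))$, with $(U^D)_w^+$ the annihilator of $U_w^+$. The next lemma is a form of Greenberg's duality theorem \cite{Gr89}.

\begin{lemma}\label{duality}
For a Selmer datum $U$ over a totally real field $F$,
\[
r(F,U)-r(F,U^D)=\sum_{v\mid p}[F_v:\Q_p]\dim U_v^+-\sum_{v\mid\infty}\dim U^{c_v}.
\]
\end{lemma}

\begin{proof}
Put $Y=U\otimes\eta$ with $\eta$ generic. Poitou--Tate duality \cite[Chapter VIII]{NSW} gives an exact sequence
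\[
0\to\cS(F,Y)\to H^1(G_F,Y)\to\bigoplus_{v\mid p}H^1(G_v,Y_v^-)\to\cS(F,Y^D)^*\to H^2(G_F,Y)\to0.
\]
By the global Euler characteristic formula,
\[
\dim H^1(G_F,Y)-\dim H^2(G_F,Y)=\sum_{v\mid\infty}(\dim U-\dim U^{c_v}).
\]
Now use (\ref{localdim}) and Corollary \ref{rank}.
\end{proof}

\section{Theorem \ref{diagonal}}\label{secdiag}

In this section $\rho$ satisfies ORD and AUT with $L=K$, and $F=K^+$.

\subsection{Complex conjugation and the local conditions}
It is convenient to index local data by the places $\w$ of $\overline\Q$ above $p$. The flag in ORD is unique, since its characters are distinct and their weights determine their order. So we have flags $V_{\w,\bullet}$ with $V_{\sigma\w,i}=\sigma V_{\w,i}$ for $\sigma\in\Gal(\overline\Q/K)$.

Let $\bb_\w\subset\End(V)$ be the stabilizer of the flag, and let $\nn_\w$ be its nilpotent radical. For $h\in\bb_\w$, let $h_i$ be the scalar by which $h$ acts on the $i$-th graded piece. If $\w$ lies above $w$, the subspace defined by (\ref{datum}) is
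\[
\ad_\w^\Phi=\{h\in\bb_\w: h_i=0\text{ whenever }(w,i)\notin\Phi\}.
\]
Thus $\ad^\emptyset=\nn$ and $\ad^I=\bb$. Intersections and unions of subsets of $I$ correspond to intersections and sums of these subspaces.

\begin{lemma}\label{conj}
We have $c\cdot\ad_\w^\Phi=\ad_{c\w}^{c\Phi}$.
\end{lemma}

\begin{proof}
By (\ref{pairing}), the subspaces $V_{\w,n-i}^\perp$ form a flag that is stable under the decomposition group of $c\w$. Its $i$-th graded character is $c\sigma c\mapsto\mu(\sigma)\delta_{\w,n+1-i}(\sigma)^{-1}$. The weights of these characters decrease with $i$, so $V_{c\w,i}=V_{\w,n-i}^\perp$. If $h\in\bb_\w$, then $h^\dagger$ preserves this flag, and acts on its graded piece of index $n+1-i$ by $h_i$.
\end{proof}

In particular, if $c\Phi=\Phi$, the subspaces $\ad^\Phi$ define a Selmer datum over $F$. This applies to $\nn$ and $\bb$. We keep the same names for these subspaces after twisting by a character.

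\subsection{Two adjoint Selmer groups}

\begin{proposition}\label{adjoint}
We have $r(F,\ad;\nn)=0$ and $r(F,\ad\otimes\varepsilon;\bb)=0$.
\end{proposition}

\begin{proof}
Choose a character $\eta$ of $\Gamma$ of finite order that is generic for $\ad$. Let $v\mid p$. The representation $\nn_v\otimes\eta$ is de Rham, and by ORD all its Hodge--Tate weights are positive. The dimension formula of Bloch and Kato \cite[Corollary 3.8.4]{BK} gives
\[
\dim H^1_f(F_v,\nn_v\otimes\eta)=[F_v:\Q_p]\dim\nn_v.
\]
By (\ref{localdim}), this subspace is all of $H^1(F_v,\nn_v\otimes\eta)$. A class in $\cS(F,\ad\otimes\eta;\nn)$ comes locally from this group, so it satisfies the Bloch--Kato condition at $v$. At the other places above $S$ the local cohomology vanishes. Hence
\[
\cS(F,\ad\otimes\eta;\nn)\subset H^1_f(F,\ad\otimes\eta).
\]
Let $F_\eta$ be the layer of the cyclotomic $\Z_p$-extension of $F$ cut out by $\eta$. The right-hand side injects into $H^1_f(F_\eta,\ad)$. This group is zero by Theorem \ref{thorne} for the CM field $KF_\eta$. Corollary \ref{rank} now gives the first assertion.

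The annihilator of $\bb$ under the trace form is $\nn$. So the dual of the datum $(\ad\otimes\varepsilon;\bb)$ is $(\ad\otimes\varepsilon\chi_p;\nn)$. Let $\omega$ be the Teichm\"uller character. Then $\chi_p\omega^{-1}$ is a character of $\Gamma$. The character $\varepsilon\omega$ is totally even and trivial on $G_{K(\mu_p)}$, so it is trivial on $G_{F'}$, where $F'=K(\mu_p)^+$. By (\ref{restrict}) and the first assertion for $K(\mu_p)$,
\[
r(F,\ad\otimes\varepsilon\chi_p;\nn)=r(F,\ad\otimes\varepsilon\omega;\nn)\leq r(F',\ad;\nn)=0.
\]
By (\ref{odd}), we have $\dim(\ad\otimes\varepsilon)^{c_v}=n(n+1)/2=\dim\bb$ for every real place $v$. Lemma \ref{duality} now gives the second assertion.
\end{proof}

\begin{corollary}\label{stable}
If $\Phi_0\subset I$ satisfies $c\Phi_0=\Phi_0$, then
\[
r(F,\ad;\ad^{\Phi_0})=\frac12\sum_{(w,i)\in\Phi_0}[K_w:\Q_p].
\]
\end{corollary}

\begin{proof}
By Proposition \ref{adjoint}, Lemma \ref{duality} and (\ref{odd}), the dual of $(\ad;\nn)$ has $r=0$. Enlarging the local condition shrinks the dual condition, so the dual of $(\ad;\ad^{\Phi_0})$ also has $r=0$. A second use of Lemma \ref{duality} gives
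\[
r(F,\ad;\ad^{\Phi_0})=\sum_{v\mid p}[F_v:\Q_p]\dim(\ad_v^{\Phi_0}/\nn_v).
\]
For each $w\mid v$, the dimension on the right is the number of $i$ with $(w,i)\in\Phi_0$. Finally, $\sum_{w\mid v}[K_w:\Q_p]=2[F_v:\Q_p]$.
\end{proof}

\subsection{The proof of Theorem \ref{diagonal}}
Let $\eta$ be generic for $\ad$, and put $Y=\ad\otimes\eta$. Write $Y^\Phi$ for the subspaces $\ad^\Phi\otimes\eta$, and $\cS(\Phi)$ for $\cS(K,Y;Y^\Phi)$. Complex conjugation acts on $H^1(G_K,Y)$, and by Lemma \ref{conj} it carries $\cS(\Phi)$ to $\cS(c\Phi)$.

The $+1$ and $-1$ eigenspaces of $c$ on $H^1(G_K,Y)$ are $H^1(G_F,Y)$ and $H^1(G_F,Y\otimes\varepsilon)$. Local restriction maps from $F$ to $K$ are injective, so this decomposition induces
\[
\cS(I)=\cS(F,Y;\bb)\oplus\cS(F,Y\otimes\varepsilon;\bb).
\]
By Proposition \ref{adjoint}, the second summand vanishes for almost all $\eta$. For such $\eta$, every class in $\cS(I)$ is fixed by $c$. Since $\cS(\Phi)\subset\cS(I)$, we obtain
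\begin{equation}\label{fixed}
\cS(\Phi)=\cS(c\Phi).
\end{equation}

Put $\Phi_0=\Phi\cap c\Phi$. For each $w\mid p$ there is an exact sequence of $G_w$-modules
\[
0\to Y/Y_w^{\Phi_0}\to Y/Y_w^{\Phi}\oplus Y/Y_w^{c\Phi}\to Y/Y_w^{\Phi\cup c\Phi}\to0.
\]
The last term has no invariants, as $\eta$ is generic. So the first map is injective on $H^1$, and $\cS(\Phi)\cap\cS(c\Phi)=\cS(\Phi_0)$. Together with (\ref{fixed}), and the fact that all these classes are fixed by $c$, this gives
\[
\cS(\Phi)=\cS(\Phi_0)=\cS(F,Y;Y^{\Phi_0})
\]
for almost all $\eta$. Theorem \ref{diagonal} follows from Corollaries \ref{rank} and \ref{stable}. \qed

\section{Theorems \ref{main}, \ref{BK} and \ref{hecke}}\label{secmain}

We return to a general totally real or CM field $L$.

\begin{proposition}\label{onepoint}
Suppose that $\rho$ satisfies \textup{ORD} and \textup{AUT}. Give $\End(V)$ the local conditions attached to a type $\Phi$. Then there is a generic character $\eta$ with $\cS(L,\End(V)\otimes\eta)=0$.
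\end{proposition}

\begin{proof}
Let $K$ be as in AUT. Let $\Phi_K$ be the set of pairs $(w',i)$, with $w'$ a place of $K$, such that $(w'|_L,i)\in\Phi$. The complex conjugation of $K$ restricts to that of $L$, so $\Phi_K\cap c\Phi_K$ is empty. Theorem \ref{diagonal} gives $r(K,\End(V))=0$. Now apply (\ref{restrict}) and Corollary \ref{rank}.
\end{proof}

\begin{lemma}\label{compare}
Let $z$ be a good point of a Selmer datum. Suppose that $V_z$ is de Rham and that no $V_{z,w}^-$ has a positive Hodge--Tate weight. Then $H^1_f(L,V_z)\subset\cS(L,V_z)$.
\end{lemma}

\begin{proof}
By \cite[Corollary 3.8.4]{BK}, the space $H^1_f(L_w,V_{z,w}^-)$ has the same dimension as $H^0(G_w,V_{z,w}^-)$, which is zero. The image of $H^1_f(L_w,V_z)$ lies in this space.
\end{proof}

\subsection{The proofs of Theorems \ref{main} and \ref{BK}}
We first check that we may replace $T_1$ and $T_2$ by other stable lattices in $T_1\otimes\Frac(R)$ and $T_2\otimes\Frac(R)$. Let $H'$ be the datum obtained from the new lattices. There is a non-zero $a\in R$ with $aH\subset H'$ and $aH'\subset H$. The submodules $H_w^+$ and $H_w'^+$ are cut out by the same subspace of $H\otimes\Frac(R)$. So multiplication by $a$ gives morphisms of Selmer data in both directions. If $f$ kills $X(L,H'^{\cyc})$, then $a^2f$ kills $X(L,H^\cyc)$. Moreover, the two data have isomorphic specializations wherever $z(a)\neq0$.

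Let $y$ be the point at which both families pass through $\rho$. Choose the lattices as in Lemma \ref{lattice}. Over $R_{\p_y}$ both are then free, with bases adapted to the flags at any given $w$. Hence $H$ and all the $H/H_w^+$ are free over $R_{\p_y}$. The specialization of $H$ at $y$ is $\End(V)$, with the local conditions attached to $\Phi$.

Take $\eta$ as in Proposition \ref{onepoint}. Then $z_0=(y,\eta)$ is a good point of $R[[\Gamma]]$ for $H^\cyc$, and $\cS(L,V_{z_0})=0$. By Corollary \ref{spread}, the module $X(L,H^\cyc)$ is killed by a non-zero element $f$ of the domain $R[[\Gamma]]$. This proves Theorem \ref{main}. The same corollary shows that every $z$ with $z(f)\neq0$ is good and has $\cS(L,V_z)=0$. With Lemma \ref{compare}, this proves Theorem \ref{BK}. \qed

\subsection{The proof of Theorem \ref{hecke}}
In case (2), the representation $V=\Sym^jV_pA$ satisfies ORD, and it satisfies AUT by Lemma \ref{examples}. Since $(\Sym^{2j}V_pA)(-j)$ is a direct summand of $\End(V)$, it is enough to treat case (1).

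Let $\Phi$ be the type $\Sigma\times\{1,\dots,n\}$. Its local condition is $\bb$ above $\Sigma$ and $\nn$ above $c\Sigma$. Let $\tilde\kappa$ be the tautological character of $\tilde\Gamma$, and consider the datum
\[
\End(T_\rho)_\Phi\otimes_\cO\cO[[\tilde\Gamma]](\tilde\kappa)
\]
over $\cO[[\tilde\Gamma]]$. The character $\eta$ of Proposition \ref{onepoint}, viewed as a character of $\tilde\Gamma$, is a good point with trivial Selmer group. Let $f\neq0$ be given by Corollary \ref{spread}.

Let $z=\psi\chi$ with $\chi$ of finite order. The weights of $\End(V)/\bb$ are at most $-1$, and those of $\End(V)/\nn$ are at most $0$. Twisting by $\psi$ raises the weights by one above $\Sigma$ and leaves them unchanged above $c\Sigma$. So no $V_{z,w}^-$ has a positive weight. By Lemma \ref{compare}, we have $H^1_f(L,\End(V)\otimes\psi\chi)=0$ whenever $(\psi\chi)(f)\neq0$. Lemma \ref{count}, applied to the twist of $f$ by $\psi$, bounds the number of remaining $\chi$. \qed

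\appendix

\section{Two algebraic lemmas}

The first lemma is the reason that no residual hypothesis is needed.

\begin{lemma}\label{lattice}
Suppose that $\rho$ is absolutely irreducible and satisfies \textup{ORD}. Let $T$ be an ordinary family passing through $\rho$ at $y$, and put $\p=\p_y$. Then $T\otimes\Frac(R)$ is spanned by a finitely generated $G_L$-stable $R$-submodule $T'$ such that:
\begin{enumerate}
\item $T'_\p$ is free, and each $(T'_{w,i})_\p$ is a direct summand of it;
\item the specialization of $T'$ at $y$, with its flags, is isomorphic over $\Qpbar$ to $V$ with its flags.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal V=T\otimes\Frac(R)$, and let $\varrho$ be the action of $G_L$ on it. Let $B\subset\End(\mathcal V)$ be the $R_\p$-span of $\varrho(G_L)$. Choose $g_1,\dots,g_{n^2}\in G_L$ such that the $\rho(g_k)$ form a basis of $\End(V)$. Then $\det(\tr\varrho(g_kg_l))$ is a unit in $R_\p$. So the $\varrho(g_k)$ form a basis of $\End(\mathcal V)$. As all traces lie in $R$, they also form an $R_\p$-basis of $B$. Coordinates in this basis are computed from traces, so $\varrho(g)\mapsto\rho(g)$ defines an isomorphism $B\otimes_y\Qpbar\cong\End(V\otimes\Qpbar)$.

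Let $w\mid p$. For $i\neq j$, the character $\delta_{w,i}/\delta_{w,j}$ has infinite order, so its kernel has measure zero. Hence there is $\sigma_w\in G_w$ at which the $\delta_{w,i}$ take distinct values. The eigenvalues of $\varrho(\sigma_w)$ then lie in $R$ and are distinct modulo $\p$. Lagrange interpolation gives orthogonal idempotents $e_{w,1},\dots,e_{w,n}\in B$, which project onto the eigenlines. The $i$-th member of the flag at $w$ is $\bigoplus_{j\leq i}e_{w,j}\mathcal V$.

Let $e$ be one of these idempotents, choose a non-zero $u\in e\mathcal V$, and put $T'=R[G_L]u$. This module is finitely generated, since it lies in $a^{-1}T$ for some non-zero $a\in R$. Its localization $Bu$ is isomorphic to the direct summand $Be$ of $B$. So it is free of rank $n$, and its specialization is the simple module of $\End(V\otimes\Qpbar)$. For each $w$ we have $(T'_{w,i})_\p=\bigoplus_{j\leq i}e_{w,j}T'_\p$, which proves (1). The specialized flag has graded characters $\delta_{w,1},\dots,\delta_{w,n}$, so it is the flag of $V$.
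\end{proof}

\begin{lemma}\label{count}
Let $\tilde\Gamma\cong\Z_p^r$, and let $f$ be a non-zero element of $\cO[[\tilde\Gamma]]$. The number of characters $\chi$ of order dividing $p^m$ with $\chi(f)=0$ is $O(p^{m(r-1)})$.
\end{lemma}

\begin{proof}
Choose a basis $\gamma_1,\dots,\gamma_r$, and write $f$ as a power series in the $\gamma_i-1$. After dividing by a power of a uniformizer, we may assume that its reduction $\bar f$ is non-zero. For integers $a_1\gg\dots\gg a_{r-1}\gg0$, the series
\[
\bar g(t)=\bar f\bigl(t^{p^{a_1}},\dots,t^{p^{a_{r-1}}},t\bigr)
\]
is non-zero. Let $\lambda$ be its order of vanishing at $t=0$.

Replace $\gamma_i$ by $\gamma_i'=\gamma_i\gamma_r^{-p^{a_i}}$ for $i<r$. Once the values $\chi(\gamma_i')$ are fixed, $f$ becomes a power series in $t=\gamma_r-1$ whose reduction is $\bar g$. By the Weierstrass preparation theorem it has at most $\lambda$ zeros in the open unit disc. The number of characters in question is therefore at most $\lambda p^{m(r-1)}$.
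\end{proof}

\end{document}
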